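\documentclass[a4paper]{amsart}

\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ul}{\underline{\ell}}
\newcommand{\os}{\mathbf{os}}
\newcommand{\bM}{\overline{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gldim}{gl.dim}
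\DeclareMathOperator{\domdim}{dom.dim}

\title[Higher Nakayama algebras via cubes]{Higher Nakayama algebras: Cluster tilting via cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, direct proof of the theorem of Jasso and K\"ulshammer that
  every higher Nakayama algebra has a distinguished $d\ZZ$-cluster-tilting
  module. The proof treats the linear and the cyclic algebras together and rests
  on one computation with tensor products of two-term complexes of vector
  spaces. It also yields the corresponding theorems for the higher mesh
  categories of type $\mathbb{ZA}_\infty$ and for the higher tubes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The representation theory of a Nakayama algebra can be read off from its Kupisch
series. The indecomposable modules are intervals, and the Auslander--Reiten
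translation moves an interval by one step. In Iyama's higher Auslander--Reiten
theory \cite{Iya07,Iya07a}, a $d$-cluster-tilting subcategory takes the place of
the module category. Jasso and K\"ulshammer \cite{JK19} attached a
\emph{$d$-Nakayama algebra} to each Kupisch series of type $\mathbb{A}$ or
$\widetilde{\mathbb{A}}$. Their main result, Theorems 2.18 and 4.12 in
\cite{JK19}, is that an explicit sum of interval modules over this algebra is
$d\ZZ$-cluster-tilting, and that its projective and its simple summands behave
as in the classical case.

Their proof descends through the poset of Kupisch series by means of an
idempotent reduction lemma, and its depth lies in the two starting points of the
descent. In type $\mathbb{A}$ the starting point is Iyama's theorem on the
higher Auslander algebras of type $\mathbb{A}$, which comes from the inductive
theory of $d$-complete algebras \cite{Iya11}. In type $\widetilde{\mathbb{A}}$
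it is the selfinjective case. This requires in addition cluster tilting in
derived categories \cite{Iya11,IO13}, Happel's equivalence \cite{Hap88},
Schr\"oer's presentation of repetitive algebras \cite{Sch99}, and a covering
theorem of Darp\"o and Iyama \cite{DI20}. The other accounts known to us, such
as \cite{JK18,Xin23,Xin26}, quote the result from \cite{JK19}; we are not aware
of a second proof.

In this article we prove the theorem without any of these ingredients, and
without induction on $d$ or on the Kupisch series (see Theorem~\ref{thm:main}).
The interval modules are indexed by tuples of $d+1$ integers, and there is a
non-zero morphism between two of them exactly when the tuples interlace. Once
one tuple is fixed, interlacing is a separate condition on each entry of the
other. Hence a $\Hom$-functor turns a cube of interval modules into a tensor
product of $d+1$ complexes of dimension at most two, whose homology can be read
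off (see Lemma~\ref{lem:cube}). We apply this to two cubes. The first is the
beginning of a projective resolution and gives the vanishing of extensions. The
second resolves a simple module over the endomorphism algebra, which therefore
has global dimension at most $d+1$. These two facts imply the theorem. Since
maximality is tested on the interval modules alone, the cyclic case needs no
further argument.

Several of the tools are known. The criterion in terms of global dimension is
Iyama's, see Lemma 2.12 in \cite{Iya08}; it also appears in Xing's study of
other cluster-tilting modules over the same algebras \cite{Xin26}. The
introduction of \cite{Iya11} proposes to view $d$-almost split sequences as
Koszul complexes. For the higher Auslander algebras of type $\mathbb{A}$, the
interlacing rule and the exact cubes are due to Oppermann and Thomas, who build
on Iyama's theorem, see Section 3 in \cite{OT12}. Related cubes occur in
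\cite{DJW19}, and Gottesman \cite{Got24} computes morphisms from Koszul-type
complexes to interval modules over lattices in a similar spirit. The formulas
for projectives, injectives, syzygies and translates are those of \cite{JK19}.
Our contribution is to compute with the cubes \emph{before} anything is known
about cluster tilting, for an arbitrary Kupisch series, and to observe that this
proves the whole theorem. Beyond textbook homological algebra we quote a single
general result, Theorem~\ref{thm:Iyama}, and only in order to identify $\tau_d$.

Section~\ref{sec:prelim} contains the definitions and the standard facts which
we use, with their proofs. The computation with cubes is carried out in
Section~\ref{sec:cubes}, and the main theorem is deduced in
Section~\ref{sec:main}. In Section~\ref{sec:infinite} we pass to a limit,
following Kvamme's Appendix B to \cite{JK19}, and obtain the results of
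\cite{JK19} on infinite Kupisch series, mesh categories and tubes.

\section*{Conventions}

We work over an arbitrary field $\kk$, with duality $D=\Hom_\kk(-,\kk)$, and
$d\geq1$ is an integer. Categories are $\kk$-linear, and those with finitely
many objects are regarded as algebras. Modules are contravariant functors to
vector spaces, and $\mmod A$ is the category of $A$-modules of finite total
dimension. Extension groups are understood in the sense of Yoneda. Tuples of
integers are ordered entrywise. We write $x=(x_1,\dots,x_d)$ for elements of
$\ZZ^d$ and $\lambda=(\lambda_0,\dots,\lambda_d)$ for elements of $\ZZ^{d+1}$;
in \cite{JK19} the latter are indexed from $1$ to $d+1$. The sum of the entries
of $\lambda$ is $|\lambda|$. For $g\in\ZZ$, the tuple $\lambda+g$ is obtained by
adding $g$ to every entry.

\section{Preliminaries}
\label{sec:prelim}

Nothing in this section is new. The proofs are included to make the article
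independent of \cite{JK19}.

\subsection{Kupisch series and interval modules}

As in Appendix B to \cite{JK19}, a \emph{Kupisch series} is a sequence
$\ul=(\ell_i)_{i\in\ZZ}$ in $\{0,1,\dots,\infty\}$ with
$\ell_i\leq\ell_{i-1}+1$ for all $i$. This inequality says that the function
\[
  f(i):=i+1-\ell_i\in\ZZ\cup\{-\infty\}
\]
is weakly increasing. We let $\os_{\ul}^m$ be the set of integer tuples
$(x_1,\dots,x_m)$ with $f(x_m)\leq x_1\leq\dots\leq x_m$.

\begin{definition}
  The category $A=A_{\ul}^{(d)}$ has set of objects $\os_{\ul}^d$. The space
  $A(x,y)$ is one-dimensional with basis $a_{yx}$ if
  \begin{equation}
    \label{eq:A}
    f(y_d)\leq x_1\leq y_1\leq x_2\leq y_2\leq\dots\leq x_d\leq y_d.
  \end{equation}
  Otherwise it is zero and we put $a_{yx}=0$. Composition is given by
  $a_{zy}a_{yx}=a_{zx}$ for $x\leq y\leq z$.
\end{definition}

Condition \eqref{eq:A} passes from $(x,y)$ to $(x',y')$ whenever $x\leq x'\leq
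y'\leq y$. Thus $A$ is a quotient of the incidence category of the poset
$\ZZ^d$, with the zero objects left out, and $\mmod A$ is a full subcategory of
the category of modules over this poset. For $d\geq2$, condition \eqref{eq:A}
says that $x\leq y$ and that the interval $[x,y]$ lies in $\os_{\ul}^d$, so $A$
is the idempotent quotient defined in \cite{JK19}. For $d=1$ it is the path
category of $\cdots\to0\to1\to\cdots$ modulo, for each $i$, the path of length
$\ell_i$ ending at $i$.

\begin{definition}
  For any $\lambda\in\ZZ^{d+1}$, the \emph{interval module} $M(\lambda)$ over
  the poset $\ZZ^d$ has value $\kk$ at the points $x$ with
  \begin{equation}
    \label{eq:M}
    \lambda_0\leq x_1\leq\lambda_1\leq\dots\leq x_d\leq\lambda_d
  \end{equation}
  and value $0$ elsewhere. Its structure maps between non-zero spaces are
  identities. In particular $M(\lambda)=0$ unless $\lambda$ is weakly
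  increasing. For $\mu\leq\lambda$ we let $\varphi_{\lambda\mu}\colon M(\mu)\to
  M(\lambda)$ be the identity at the points where both modules are non-zero, and
  zero elsewhere. We write $\mu\rightsquigarrow\lambda$, and say that $\mu$
  \emph{interlaces} $\lambda$, if
  \[
    \mu_0\leq\lambda_0\leq\mu_1\leq\lambda_1\leq\dots\leq\mu_d\leq\lambda_d.
  \]
\end{definition}

\begin{lemma}
  \label{lem:intervals}
  Let $\kappa,\mu,\lambda\in\ZZ^{d+1}$ and $x,y\in\os_{\ul}^d$.
  \begin{enumerate}
  \item If $\kappa\leq\mu\leq\lambda$, then $\varphi_{\lambda\mu}$ is a morphism
    of modules and
    $\varphi_{\lambda\mu}\varphi_{\mu\kappa}=\varphi_{\lambda\kappa}$.
  \item The space $\Hom(M(\mu),M(\lambda))$ has basis $\varphi_{\lambda\mu}$ if
    $\mu\rightsquigarrow\lambda$, and is zero otherwise.
  \item If $\lambda\in\os_{\ul}^{d+1}$, then $M(\lambda)$ is an $A$-module.
  \item Put $h(i):=\sup\{j\mid f(j)\leq i\}$. If $f(y_d)$, respectively
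    $h(x_1)$, is finite, then
    \[
      A(-,y)\cong M(f(y_d),y_1,\dots,y_d),\qquad\text{respectively}\qquad
      DA(x,-)\cong M(x_1,\dots,x_d,h(x_1)),
    \]
    and the tuple on the right-hand side lies in $\os_{\ul}^{d+1}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) A structure map decreases $x$ and a map $\varphi$ increases $\lambda$.
  Along a chain of such steps, an inequality $x_i\leq\lambda_i$ which holds at
  the start holds throughout, and so does an inequality $\lambda_{i-1}\leq x_i$
  which holds at the end. Hence every composite of such maps between two
  non-zero spaces is the identity. Both claims follow.

  (ii) If $M(\mu)\neq0$, it is generated by its value at
  $t=(\mu_1,\dots,\mu_d)$, so the space has dimension at most one. A non-zero
  morphism is non-zero at $t$, which gives
  $\lambda_{i-1}\leq\mu_i\leq\lambda_i$ for $i\geq1$. Its image is then non-zero
  at $(\lambda_0,\dots,\lambda_{d-1})$, which gives $\mu_0\leq\lambda_0$.
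  Conversely, if $\mu\rightsquigarrow\lambda$, then $\varphi_{\lambda\mu}$ is
  non-zero at $t$.

  (iii) Any two points $u\leq v$ of the support satisfy \eqref{eq:A}, since
  $v_i\leq\lambda_i\leq u_{i+1}$ and $f(v_d)\leq f(\lambda_d)\leq\lambda_0\leq
  u_1$.

  (iv) Compare \eqref{eq:A} with \eqref{eq:M}, using that $f(y_d)\leq x_1$ if
  and only if $y_d\leq h(x_1)$.
\end{proof}

\subsection{Orbit categories}

The following notation covers the linear and the cyclic case at once.

\begin{setting}
  \label{set:general}
  For the rest of the article, $\ul$ is a Kupisch series and $G$ is a subgroup
  of $\ZZ$, possibly zero, such that $\ell_{i+g}=\ell_i$ for all $i\in\ZZ$ and
  $g\in G$.
\end{setting}

The group $G$ acts freely on $A$ by $x\mapsto x+g$. The orbit category $B:=A/G$
has the orbits $\bar x$ as objects, and $B(\bar x,\bar y)=\bigoplus_{g\in
  G}A(x+g,y)$. The orbits of the non-zero $a_{yx}$ form its \emph{standard
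  basis}. The push-down functor \cite{BG82}
\[
  F\colon\mmod A\to\mmod B,\qquad(FX)_{\bar x}=\bigoplus_{g\in G}X_{x+g},
\]
is exact and preserves dimension. By its definition, it sends the modules in
Lemma~\ref{lem:intervals}(iv) to the projective module $B(-,\bar y)$ and the
injective module $DB(\bar x,-)$. We put
\[
  \bM(\lambda):=FM(\lambda)\qquad\text{and}\qquad
  \cM:=\add\{\bM(\lambda)\mid\lambda\in\os_{\ul}^{d+1}\}\subseteq\mmod B.
\]
A morphism $FX\to FY$ is a matrix of linear maps $X_x\to Y_{x+g}$, and
compatibility with the structure maps is a separate condition for each $g\in G$.
So for $\mu\in\os_{\ul}^{d+1}$ there are isomorphisms, natural in $X$,
\begin{equation}
  \label{eq:cover}
  \begin{aligned}
    \Hom_B(\bM(\mu),FX)&\cong\textstyle\bigoplus_{g\in G}\Hom_A(M(\mu+g),X),\\
    \Hom_B(FX,\bM(\mu))&\cong\textstyle\bigoplus_{g\in G}\Hom_A(X,M(\mu+g)).
  \end{aligned}
\end{equation}
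In particular, $\Hom_B(\bM(\mu),\bM(\lambda))$ has a basis given by the
$\varphi_{\lambda,\mu+g}$ with $\mu+g\rightsquigarrow\lambda$. Give such an
element the degree $|\lambda|-|\mu+g|$. Degrees add under composition, and they
are positive unless $\mu+g=\lambda$. It follows that $\bM(\lambda)$ has local
endomorphism ring, that $\bM(\mu)\cong\bM(\lambda)$ if and only if $\mu$ and
$\lambda$ lie in the same $G$-orbit, and that the radical of $\cM$ is spanned by
the basis elements of positive degree.

\subsection{Higher Auslander--Reiten theory}

Let $\mathcal{C}=\add\mathcal{C}$ be a full subcategory of an abelian category
$\cA$. It is \emph{$d$-rigid} if $\Ext^i(\mathcal{C},\mathcal{C})=0$ for
$0<i<d$, and \emph{$d\ZZ$-rigid} if this holds for all $i\notin d\ZZ$.

\begin{definition}[\cite{Iya07,IJ17}]
  The subcategory $\mathcal{C}$ is \emph{$d$-cluster-tilting} if it is
  functorially finite, generating and cogenerating, and
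  \[
    \mathcal{C}=\{X\mid\Ext^i(X,\mathcal{C})=0\text{ for }0<i<d\}
    =\{X\mid\Ext^i(\mathcal{C},X)=0\text{ for }0<i<d\}.
  \]
  If it is also $d\ZZ$-rigid, it is \emph{$d\ZZ$-cluster-tilting}. A module $M$
  has one of these properties if $\add M$ does.
\end{definition}

We say that $\mathcal{C}$ \emph{has short resolutions} if for each $N\in\cA$
there are exact sequences
\[
  0\to C_{d-1}\to\dots\to C_0\to N\to0\qquad\text{and}\qquad
  0\to N\to C^0\to\dots\to C^{d-1}\to0
\]
with all $C_j$ and $C^j$ in $\mathcal{C}$. The next lemma is Iyama's criterion
\cite{Iya07a,Iya08}.

\begin{lemma}
  \label{lem:criterion}
  \leavevmode
  \begin{enumerate}
  \item A $d$-rigid subcategory with short resolutions is $d$-cluster-tilting.
  \item Let $M$ be a generator-cogenerator in $\mmod\Lambda$, where $\Lambda$ is
    a finite dimensional algebra. If $\Gamma=\End_\Lambda(M)$ has global
    dimension at most $d+1$, then $\add M$ has short resolutions.
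  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Take the first sequence above and let $Z_j$ be the image of $C_j\to
  C_{j-1}$, with $Z_d=0$. If $\Ext^i(X,\mathcal{C})=0$ for $0<i<d$, then the
  connecting maps
  \[
    \Ext^1(X,Z_1)\to\Ext^2(X,Z_2)\to\dots\to\Ext^d(X,Z_d)=0
  \]
  are injective, so every morphism $X\to N$ lifts to $C_0$. Taking
  $X\in\mathcal{C}$ shows that the epimorphism $C_0\to N$ is a right
  approximation. If $N$ itself satisfies the vanishing condition, taking $X=N$
  shows that $N$ is a summand of $C_0$. The remaining conditions are dual.

  (ii) Choose an exact sequence $0\to N\to I^0\to I^1$ with $I^0$ and $I^1$
  injective. Then $\Hom(M,N)$ is the kernel of a morphism between projective
  $\Gamma$-modules, so it has a projective resolution of length at most $d-1$.
  By Yoneda's lemma, this resolution is the image under $\Hom(M,-)$ of a complex
  $0\to C_{d-1}\to\dots\to C_0\to N\to0$ with $C_j\in\add M$. The complex is
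  exact because $\Lambda\in\add M$. For the second sequence apply this to $DM$,
  whose endomorphism algebra $\Gamma^{\mathrm{op}}$ has the same global
  dimension.
\end{proof}

Suppose that $\mathcal{C}$ is a Krull--Schmidt category. An exact sequence $0\to
E_{d+1}\to\dots\to E_0\to0$ with terms in $\mathcal{C}$, indecomposable end
terms and radical morphisms is \emph{$d$-almost split} if the sequences
\begin{gather}
  0\to\Hom(X,E_{d+1})\to\dots\to\Hom(X,E_1)\to\rad(X,E_0)\to0,\label{eq:right}\\
  0\to\Hom(E_0,X)\to\dots\to\Hom(E_d,X)\to\rad(E_{d+1},X)\to0\label{eq:left}
\end{gather}
are exact for all $X\in\mathcal{C}$. These are minimal projective resolutions of
functors, so each end term determines the other.

\begin{theorem}[Theorems 2.5.1 and 2.5.3 in \cite{Iya07a}]
  \label{thm:Iyama}
  Let $\Lambda$ be a finite dimensional algebra or a locally bounded category,
  and put $\tau_d=\tau\Omega^{d-1}$ and $\tau_d^-=\tau^-\Omega^{-(d-1)}$. The
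  end terms of a $d$-almost split sequence in a $d$-cluster-tilting subcategory
  of $\mmod\Lambda$ satisfy $E_{d+1}\cong\tau_dE_0$ and
  $E_0\cong\tau_d^-E_{d+1}$.
\end{theorem}

For categories which are not locally bounded, these isomorphisms serve as the
definition of $\tau_d$ and $\tau_d^-$, as they do in \cite{JK19}.

\section{Cubes of interval modules}
\label{sec:cubes}

This section contains the computation on which the article rests. We work in
Setting~\ref{set:general}, with no finiteness assumption.

\subsection{The homology of a cube}

\begin{definition}
  A pair $(\alpha,\lambda)$ with $\alpha\in\ZZ^{d+1}$ and
  $\lambda\in\os_{\ul}^{d+1}$ is \emph{admissible} if
  \begin{equation}
    \label{eq:adm}
    f(\lambda_d)\leq\alpha_0\leq\lambda_0\qquad\text{and}\qquad
    \lambda_{i-1}-1\leq\alpha_i<\lambda_i\quad\text{for }1\leq i\leq d.
  \end{equation}
  Let $J=\{i\mid\alpha_i<\lambda_i\}$, which is $\{0,\dots,d\}$ or
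  $\{1,\dots,d\}$. For $S\subseteq J$, let $\lambda^S$ be the tuple obtained
  from $\lambda$ by replacing $\lambda_i$ with $\alpha_i$ for all $i\in S$. By
  Lemma~\ref{lem:intervals}(i), the modules $M(\lambda^S)$ and the maps
  $\varphi$ form a commutative cube. We write $K=K(\alpha,\lambda)$ for its
  total complex. Thus
  \[
    K_p=\bigoplus_{S\subseteq J,\ \#S=p}M(\lambda^S),
  \]
  and the differential has components $(-1)^{\#\{j\in S\mid j<i\}}\varphi\colon
  M(\lambda^S)\to M(\lambda^{S\setminus\{i\}})$ for $i\in S$.
\end{definition}

Since $f(\lambda^S_d)\leq f(\lambda_d)\leq\alpha_0\leq\lambda^S_0$, either
$\lambda^S\in\os_{\ul}^{d+1}$ or $M(\lambda^S)=0$. Hence $FK$ is a complex in
$\cM$. It lies in degrees $0,\dots,d+1$, it ends in $FK_0=\bM(\lambda)$, and its
differentials are radical morphisms.

\begin{lemma}
  \label{lem:cube}
  Let $(\alpha,\lambda)$ be admissible, $K=K(\alpha,\lambda)$ and
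  $\mu\in\ZZ^{d+1}$.
  \begin{enumerate}
  \item If $\mu\leq\lambda$ and $\alpha_i<\mu_i$ for all $i\in J$, then the
    homology of $\Hom(M(\mu),K)$ is $\kk$, placed in degree $0$. Otherwise this
    complex is acyclic.
  \item Let $\alpha_0<\lambda_0$. If $\alpha_i\leq\mu_i<\lambda_i$ for all $i$,
    then the cohomology of $\Hom(K,M(\mu))$ is $\kk$, placed in degree $d+1$.
    Otherwise this complex is acyclic.
  \item If $\alpha_0<\lambda_0$, then $K$ is exact.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $\mu_{-1}=-\infty$ and $\mu_{d+1}=\infty$.

  (i) By Lemma~\ref{lem:intervals}(ii), the complex $\Hom(M(\mu),K)$ has one
  basis vector $\varphi_{\lambda^S\mu}$ for each $S$ such that
  $\lambda^S_i\in[\mu_i,\mu_{i+1}]$ for all $i$. By
  Lemma~\ref{lem:intervals}(i), the differential sends the basis vector of $S$
  to the signed sum of the basis vectors of those sets $S\setminus\{i\}$ which
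  have one. In other words,
  \[
    \Hom(M(\mu),K)\cong C_0\otimes C_1\otimes\dots\otimes C_d,
  \]
  where the complex $C_i$ has basis
  $\{\alpha_i,\lambda_i\}\cap[\mu_i,\mu_{i+1}]$. Here $\lambda_i$ has degree $0$
  and, for $i\in J$, the element $\alpha_i$ has degree $1$ and is mapped to
  $\lambda_i$ if both are present.

  Let $(*_i)$ be the condition that $\mu_i\leq\lambda_i$ and, if $i\in J$, that
  $\alpha_i<\mu_i$. Suppose that $\lambda_i\leq\mu_{i+1}$. If $(*_i)$ holds,
  then $C_i$ is $\kk$ in degree $0$. If it fails, then $C_i$ is $0$ or
  $\kk\xrightarrow{1}\kk$, and so is acyclic. Now the supposition is true for
  $i=d$. Moreover, for $i\geq1$ condition $(*_i)$ implies it for $i-1$, because
  $\lambda_{i-1}\leq\alpha_i+1\leq\mu_i$ by \eqref{eq:adm}. Therefore, if all
  the $(*_i)$ hold, every factor is $\kk$ in degree $0$. If not, the largest $i$
  for which $(*_i)$ fails gives an acyclic factor. The K\"unneth formula proves
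  the claim.

  (ii) In the same way, $\Hom(K,M(\mu))\cong C^0\otimes\dots\otimes C^d$, where
  the cochain complex $C^i$ has basis
  $\{\alpha_i,\lambda_i\}\cap[\mu_{i-1},\mu_i]$ and $\lambda_i$ is mapped to
  $\alpha_i$ if both are present. Suppose that $\mu_{i-1}\leq\alpha_i$. Then
  $C^i$ is $\kk$ in degree $1$ if $\alpha_i\leq\mu_i<\lambda_i$, and is acyclic
  otherwise. The supposition is true for $i=0$, and for $i<d$ the inequality
  $\mu_i<\lambda_i$ implies $\mu_i\leq\alpha_{i+1}$ by \eqref{eq:adm}. We
  conclude as before, this time looking at the smallest $i$ for which
  $\alpha_i\leq\mu_i<\lambda_i$ fails.

  (iii) Let $x\in\ZZ^d$ and $\mu=(\alpha_0,x_1,\dots,x_d)$. Then
  $M(\lambda^S)_x\neq0$ if and only if $\mu\rightsquigarrow\lambda^S$. So the
  value of $K$ at $x$ is isomorphic to $\Hom(M(\mu),K)$, which is acyclic by (i)
  because $0\in J$ and $\mu_0=\alpha_0$.
\end{proof}

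\subsection{The largest and the smallest cube}

We first take $\alpha$ as far from $\lambda$ as \eqref{eq:adm} allows. The
result is the resolution of Proposition 2.25 in \cite{JK19}.

\begin{proposition}
  \label{prop:large}
  Let $\lambda\in\os_{\ul}^{d+1}$ satisfy $-\infty<f(\lambda_d)<\lambda_0$, and
  put $\alpha=(f(\lambda_d),\lambda_0-1,\dots,\lambda_{d-1}-1)$. Then
  $\alpha\in\os_{\ul}^{d+1}$, and $FK(\alpha,\lambda)$ is an exact sequence
  \[
    0\to\bM(\alpha)\to P_{d-1}\to\dots\to P_0\to\bM(\lambda)\to0
  \]
  in which the $P_j$ are projective. For each $Y\in\cM$ it induces an exact
  sequence
  \[
    0\to\Hom(\bM(\lambda),Y)\to\Hom(P_0,Y)\to\dots\to\Hom(P_{d-1},Y)\to\Hom(\bM(\alpha),Y).
  \]
\end{proposition}
\begin{proof}
  The pair is admissible, and $\alpha=\lambda^J$ is weakly increasing, so it
  lies in $\os_{\ul}^{d+1}$. The two sequences are exact by parts (iii) and (ii)
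  of Lemma~\ref{lem:cube}, together with \eqref{eq:cover}. If $S$ contains some
  $i\geq1$ but not $i-1$, then $\lambda^S_i=\lambda^S_{i-1}-1$ and
  $M(\lambda^S)=0$. So a non-zero summand $M(\lambda^S)$ of a middle term has
  $0\in S$ and $d\notin S$. This gives $\lambda^S_0=f(\lambda^S_d)$, and the
  summand is projective by Lemma~\ref{lem:intervals}(iv).
\end{proof}

Next we take a cube with edges of length one.

\begin{proposition}
  \label{prop:small}
  Let $\lambda\in\os_{\ul}^{d+1}$.
  \begin{enumerate}
  \item There is a complex $E_{d+1}\to\dots\to E_0=\bM(\lambda)$ in $\cM$ such
    that \eqref{eq:right} is exact for all $X\in\cM$.
  \item If $f(\lambda_d)<\lambda_0$, then $\cM$ contains a $d$-almost split
    sequence from $\bM(\lambda-1)$ to $\bM(\lambda)$. Otherwise $\bM(\lambda)$
    is projective.
  \item If $f(\lambda_d+1)\leq\lambda_0$, then $\cM$ contains a $d$-almost split
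    sequence from $\bM(\lambda)$ to $\bM(\lambda+1)$. Otherwise $\bM(\lambda)$
    is injective.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) Put $\alpha_0=\max\{\lambda_0-1,f(\lambda_d)\}$ and $\alpha_i=\lambda_i-1$
  for $i\geq1$, and let $E=FK(\alpha,\lambda)$. The only
  $\mu\in\os_{\ul}^{d+1}$ satisfying the inequalities in Lemma~\ref{lem:cube}(i)
  is $\lambda$. Indeed, they give $\mu_i=\lambda_i$ for $i\in J$, and if
  $0\notin J$, then
  \[
    \mu_0\leq\lambda_0=f(\lambda_d)=f(\mu_d)\leq\mu_0.
  \]
  Let $X=\bM(\mu)$ with $\mu\in\os_{\ul}^{d+1}$ arbitrary. By \eqref{eq:cover},
  the complex $\Hom(X,E)$ is exact in positive degrees, and the image of
  $\Hom(X,E_1)$ in $\Hom(X,E_0)$ has codimension one if $X\cong E_0$ and zero
  otherwise. This image is contained in $\rad(X,E_0)$, which has the same
  codimension, so the two are equal.

  (ii) If $f(\lambda_d)<\lambda_0$, then $\alpha=\lambda-1$ and $E$ is exact by
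  Lemma~\ref{lem:cube}(iii). The only $\mu$ satisfying the inequalities in
  Lemma~\ref{lem:cube}(ii) is $\lambda-1$, and the argument just given shows
  that \eqref{eq:left} is exact. If $f(\lambda_d)=\lambda_0$, apply
  Lemma~\ref{lem:intervals}(iv).

  (iii) If $f(\lambda_d+1)\leq\lambda_0$, apply (ii) to $\lambda+1$. Otherwise
  $h(\lambda_0)=\lambda_d$, and Lemma~\ref{lem:intervals}(iv) applies.
\end{proof}

\begin{example}
  Let $d=2$, $\ell_3=3$ and $\lambda=(2,2,3)$, so that $f(\lambda_2)=1$. With
  the zero summands left out, the largest and the smallest cube are
  \begin{gather*}
    0\to M(1,1,1)\to M(1,1,3)\to M(1,2,3)\to M(2,2,3)\to0,\\
    0\to M(1,1,2)\to M(1,1,3)\oplus M(1,2,2)\to M(1,2,3)\oplus M(2,2,2)\to M(2,2,3)\to0.
  \end{gather*}
\end{example}

\section{The higher Nakayama algebras of types $\mathbb{A}$ and $\widetilde{\mathbb{A}}$}
\label{sec:main}

We now specialise to finite dimensional algebras and prove the main theorem.

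\begin{setting}
  In this section the pair $(\ul,G)$ is \emph{finite}. By this we mean that all
  $\ell_i$ are finite and that $\{i\mid\ell_i\neq0\}$ consists of finitely many
  $G$-orbits.
\end{setting}

Then $\ul$ is bounded, so $f$ and $h$ take finite values and each $\os_{\ul}^m$
has finitely many $G$-orbits. Hence $B$ is a finite dimensional algebra and
$\cM=\add M$, where
\[
  M:=\bigoplus_{\lambda\in\os_{\ul}^{d+1}/G}\bM(\lambda).
\]
The $d$-Nakayama algebras of \cite{JK19} arise as follows.
\begin{itemize}
\item A Kupisch series $(\ell_0,\dots,\ell_{n-1})$ of type $\mathbb{A}_n$ has
  $\ell_0=1$ and $2\leq\ell_i\leq\ell_{i-1}+1$ for $0<i<n$. Extend it by zeros
  and take $G=0$. As $f(0)=0$, the tuples in $\os_{\ul}^m$ have their entries in
  $\{0,\dots,n-1\}$, and $B$ is the algebra $A_{\ul}^{(d)}$ of \cite{JK19}.
\item A Kupisch series of type $\widetilde{\mathbb{A}}_{n-1}$ has
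  $2\leq\ell_i\leq\ell_{i-1}+1$ for all $i\in\ZZ/n\ZZ$. Extend it periodically
  and take $G=n\ZZ$. Passing to the orbit category commutes with factoring out a
  $G$-stable ideal, so $B$ is the algebra $\widetilde{A}_{\ul}^{(d)}$ of
  \cite{JK19}.
\end{itemize}
In both cases $M$ is the distinguished module $M_{\ul}^{(d)}$. The next theorem
therefore contains Theorems 2.18 and 4.12 in \cite{JK19}.

\begin{theorem}[Jasso--K\"ulshammer]
  \label{thm:main}
  Let $(\ul,G)$ be finite, and let $\lambda\in\os_{\ul}^{d+1}$.
  \begin{enumerate}
  \item The module $\bM(\lambda)$ has Loewy length $\lambda_d-\lambda_0+1$. If
    $0<\ell_i<\infty$, then the indecomposable projective $B$-module at the
    vertex $(i,\dots,i)$ has length and Loewy length $\ell_i$.
  \item The $B$-module $M$ is $d\ZZ$-cluster-tilting, and $\Gamma=\End_B(M)$
    satisfies
    \[
      \gldim\Gamma\leq d+1\leq\domdim\Gamma.
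    \]
  \item We have $\tau_d\bM(\lambda)\cong\bM(\lambda-1)$ unless $\bM(\lambda)$ is
    projective, and $\tau_d^-\bM(\lambda)\cong\bM(\lambda+1)$ unless it is
    injective.
  \item If $S\in\cM$ is simple, then $\tau_d^iS$ is simple or zero for all
    $i\in\ZZ$. If all entries of $\ul$ are at least $2$, as in type
    $\widetilde{\mathbb{A}}$, then $\tau_d^iS$ is always simple, and
    $\tau_d^iS\cong\tau_d^jS$ if and only if $i-j\in G$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) The $r$-th power of the radical of $B$ is spanned by the orbits of the
  $a_{yx}$ with $|y|-|x|\geq r$. The greatest value of $|y|-|x|$ for $x\leq y$
  in the support of $M(\lambda)$ is $\lambda_d-\lambda_0$, which gives the Loewy
  length. The projective module in question is $\bM(f(i),i,\dots,i)$, whose
  dimension and Loewy length both equal $i-f(i)+1=\ell_i$.

  (ii) By Lemma~\ref{lem:intervals}(iv), $M$ is a generator-cogenerator. For a
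  non-projective summand $\bM(\lambda)$, Proposition~\ref{prop:large} gives
  \[
    \Ext_B^i(\bM(\lambda),M)=0\quad(0<i<d),\qquad
    \Ext_B^{i+d}(\bM(\lambda),M)\cong\Ext_B^i(\bM(\alpha),M)\quad(i>0),
  \]
  where $\bM(\alpha)$ is again a summand of $M$. Hence $M$ is $d\ZZ$-rigid.

  Every simple $\Gamma$-module has the form
  $\Hom(M,\bM(\lambda))/\rad(M,\bM(\lambda))$. Proposition~\ref{prop:small}(i)
  with $X=M$ provides it with a projective resolution of length at most $d+1$.
  So $\gldim\Gamma\leq d+1$, and $M$ is $d$-cluster-tilting by
  Lemma~\ref{lem:criterion}.

  Finally, by rigidity, the beginning $0\to M\to I^0\to\dots\to I^d$ of an
  injective coresolution stays exact under $\Hom(M,-)$. The $\Gamma$-module
  $\Hom(M,DB)\cong D\Hom(B,M)$ is projective and injective, so
  $\domdim\Gamma\geq d+1$.

  (iii) Combine parts (ii) and (iii) of Proposition~\ref{prop:small} with
  Theorem~\ref{thm:Iyama}.

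  (iv) By (i), the simple modules in $\cM$ are the $\bM(m,\dots,m)$ with
  $\ell_m\neq0$. If all entries of $\ul$ are at least $2$, then $f(m)<m$ and
  $f(m+1)\leq m$, so none of these modules is projective or injective, by
  Proposition~\ref{prop:small}. The claims now follow from (iii).
\end{proof}

\begin{remark}
  The two starting points of the proof in \cite{JK19} are now special cases.
  \begin{enumerate}
  \item For the Kupisch series $(1,2,\dots,n)$, the algebra $B$ is Iyama's
    $A_n^{(d)}$ and $f$ vanishes on $\{0,\dots,n-1\}$.
    Lemma~\ref{lem:intervals} gives $\Gamma\cong A_n^{(d+1)}$. The module
    $M(\alpha)$ in Proposition~\ref{prop:large} is projective, so $M$ has
    projective dimension at most $d$. Every module has a finite coresolution in
    $\add M$, whence $\gldim B\leq d$. This recovers Iyama's theorem
    \cite{Iya11} for these algebras.
  \item For a constant series $\ell\geq2$ and $G=n\ZZ$,
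    Lemma~\ref{lem:intervals}(iv) shows that both the indecomposable projective
    and the indecomposable injective modules are the $\bM(\lambda)$ of Loewy
    length $\ell$. So $B$ is selfinjective, and the other $\bM(\lambda)$ have
    $\tau_d$-period $n$. This recovers Theorem 4.10 in \cite{JK19}.
  \end{enumerate}
\end{remark}

\section{The higher Nakayama categories of type $\mathbb{A}_\infty^\infty$ and the tubes}
\label{sec:infinite}

In this last section $(\ul,G)$ is any pair as in Setting~\ref{set:general}. Let
$\nil B$ be the abelian category of finite dimensional $B$-modules which are
annihilated by all sufficiently long paths; equivalently, by all but finitely
many elements of the standard basis. It contains $\cM$, and it equals $\mmod B$
if $G=0$ or if $\ul$ is bounded. When all $\ell_i$ are infinite, $B$ is the mesh
category $A_\infty^{(d)}$ of \cite{JK19} for $G=0$, and the tube
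$\widetilde{A}_{n-1}^{(d)}$ for $G=n\ZZ$. The following statement thus contains
Theorems 3.9, 3.16 and 4.18 in \cite{JK19}, as well as the theorem of Kvamme's
Appendix B. Approximation by finite Kupisch series is Kvamme's idea.

\begin{theorem}
  Let $(\ul,G)$ be arbitrary.
  \begin{enumerate}
  \item The subcategory $\cM$ of $\nil B$ is $d\ZZ$-cluster-tilting and has
    $d$-almost split sequences. Parts \textup{(i)}, \textup{(iii)} and
    \textup{(iv)} of Theorem~\ref{thm:main} remain true.
  \item Suppose that all $\ell_i$ are infinite. Then $\nil B$ has global
    dimension $d$, and zero is its only projective and its only injective
    object. An indecomposable $X\in\cM$ satisfies $\tau_d^iX\cong\tau_d^jX$ if
    and only if $i-j\in G$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) For $r\geq1$ define a Kupisch series $\ul^r$ by
  \[
    \ell_i^r=\min\{\ell_i,r\}\quad\text{if }G\neq0,\qquad
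    \ell_i^r=\min\{\ell_i,\max\{r-|i|,0\}\}\quad\text{if }G=0.
  \]
  The pair $(\ul^r,G)$ is finite; write $f_r$, $B_r$ and $\cM_r$ for the
  associated data. The algebra $B_r$ is the quotient of $B$ by the span of some
  standard basis elements. Since $\ell_i^r$ increases to $\ell_i$, each basis
  element survives in $B_r$ for large $r$. So we have increasing unions
  \[
    \textstyle\nil B=\bigcup_r\mmod B_r\qquad\text{and}\qquad\cM=\bigcup_r\cM_r,
  \]
  and the inclusions $\mmod B_r\subseteq\nil B$ are exact. Each $\cM_r$ has
  short resolutions by Theorem~\ref{thm:main}(ii) and
  Lemma~\ref{lem:criterion}(ii), hence so does $\cM$. An extension of degree
  $i\notin d\ZZ$ between objects of $\cM$ is, for large $r$, an extension in
  $\mmod B_r$ between objects of $\cM_r$. It is trivial there, and therefore in
  $\nil B$. By Lemma~\ref{lem:criterion}(i), $\cM$ is $d\ZZ$-cluster-tilting.
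  Proposition~\ref{prop:small} supplies the $d$-almost split sequences, and the
  proofs of parts (i), (iii) and (iv) of Theorem~\ref{thm:main} apply as they
  stand, with the ideal generated by the arrows in place of the radical.

  (ii) Here $f=-\infty$. By Proposition~\ref{prop:small}, every $\bM(\lambda)$
  is both the first and the last term of a $d$-almost split sequence, so it is
  neither projective nor injective, and
  $\tau_d^i\bM(\lambda)\cong\bM(\lambda-i)$ for all $i\in\ZZ$. As $\cM$ contains
  all projective and all injective objects, only the global dimension remains to
  be found.

  Let $E$ be a $d$-almost split sequence and $Z$ the cokernel of $E_{d+1}\to
  E_d$. Then $\Ext^1(Z,E_{d+1})\neq0$. Since $\cM$ is $d$-rigid, dimension
  shifting embeds this space in $\Ext^d(E_0,E_{d+1})$. So the global dimension
  is at least $d$.

  Conversely, let $\xi\in\Ext^i(\bM(\lambda),N)$ with $i>d$. Choose $r$ such
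  that $\xi$ is defined over $B_r$ and $f_r(\lambda_d)<\lambda_0$, and let
  $\alpha$ be the tuple of Proposition~\ref{prop:large} for $\ul^r$. Then $\xi$
  is a Yoneda product $\eta\cdot[FK(\alpha,\lambda)]$ with
  $\eta\in\Ext_{B_r}^{i-d}(\bM(\alpha),N)$. Put
  $\beta=(f_r(\alpha_d),\alpha_1,\dots,\alpha_d)\leq\alpha$. As $\bM(\beta)$ is
  a projective $B_r$-module, $\eta\cdot F\varphi_{\alpha\beta}=0$. The pair
  $(\beta,\lambda)$ is admissible for $\ul$, and the maps $\varphi$ define a
  morphism of exact sequences $K(\beta,\lambda)\to K(\alpha,\lambda)$ which is
  the identity on $M(\lambda)$. Hence, in $\nil B$,
  \[
    \xi=\eta\cdot[FK(\alpha,\lambda)]
    =\eta\cdot F\varphi_{\alpha\beta}\cdot[FK(\beta,\lambda)]=0.
  \]
  So the objects of $\cM$ have projective dimension at most $d$. This bound
  passes to kernels of epimorphisms, and every object of $\nil B$ has a finite
  coresolution in $\cM$. The global dimension is therefore $d$.
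\end{proof}

\begin{thebibliography}{DJW19}

\bibitem[BG82]{BG82}
K.~Bongartz and P.~Gabriel, \emph{Covering spaces in representation-theory},
Invent. Math. \textbf{65} (1982), 331--378.

\bibitem[DI20]{DI20}
E.~Darp\"o and O.~Iyama, \emph{$d$-representation-finite self-injective
  algebras}, Adv. Math. \textbf{362} (2020), 106932.

\bibitem[DJW19]{DJW19}
T.~Dyckerhoff, G.~Jasso, and T.~Walde, \emph{Simplicial structures in higher
  Auslander--Reiten theory}, Adv. Math. \textbf{355} (2019), 106762.

\bibitem[Got24]{Got24}
T.~Gottesman, \emph{Fractionally Calabi--Yau lattices that tilt to higher
  Auslander algebras of type $A$}, arXiv:2406.09148.

\bibitem[Hap88]{Hap88}
D.~Happel, \emph{Triangulated categories in the representation theory of
  finite-dimensional algebras}, London Math. Soc. Lecture Note Ser., vol. 119,
Cambridge University Press, 1988.

\bibitem[IJ17]{IJ17}
O.~Iyama and G.~Jasso, \emph{Higher Auslander correspondence for dualizing
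  $R$-varieties}, Algebr. Represent. Theory \textbf{20} (2017), 335--354.

\bibitem[IO13]{IO13}
O.~Iyama and S.~Oppermann, \emph{Stable categories of higher preprojective
  algebras}, Adv. Math. \textbf{244} (2013), 23--68.

\bibitem[Iya07a]{Iya07a}
O.~Iyama, \emph{Auslander correspondence}, Adv. Math. \textbf{210} (2007),
51--82.

\bibitem[Iya07b]{Iya07}
O.~Iyama, \emph{Higher-dimensional Auslander--Reiten theory on maximal
  orthogonal subcategories}, Adv. Math. \textbf{210} (2007), 22--50.

\bibitem[Iya08]{Iya08}
O.~Iyama, \emph{Auslander--Reiten theory revisited}, Trends in representation
theory of algebras and related topics, Eur. Math. Soc., 2008, pp.~349--397.

\bibitem[Iya11]{Iya11}
O.~Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math.
\textbf{226} (2011), 1--61.

\bibitem[JK18]{JK18}
G.~Jasso and J.~K\"ulshammer, \emph{Nakayama-type phenomena in higher
  Auslander--Reiten theory}, Contemp. Math., vol. 705, Amer. Math. Soc., 2018;
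arXiv:2402.15889.

\bibitem[JK19]{JK19}
G.~Jasso and J.~K\"ulshammer, \emph{Higher Nakayama algebras I: Construction},
with an appendix by J.~K\"ulshammer and C.~Psaroudakis and an appendix by
S.~Kvamme, Adv. Math. \textbf{351} (2019), 1139--1200; arXiv:1604.03500.

\bibitem[OT12]{OT12}
S.~Oppermann and H.~Thomas, \emph{Higher-dimensional cluster combinatorics and
  representation theory}, J. Eur. Math. Soc. \textbf{14} (2012), 1679--1737.

\bibitem[Sch99]{Sch99}
J.~Schr\"oer, \emph{On the quiver with relations of a repetitive algebra}, Arch.
Math. (Basel) \textbf{72} (1999), 426--432.

\bibitem[Xin23]{Xin23}
W.~Xing, \emph{Singularity categories of higher Nakayama algebras},
arXiv:2306.07006.

\bibitem[Xin26]{Xin26}
W.~Xing, \emph{$nd\mathbb{Z}$-cluster tilting subcategories of $d$-Nakayama
  algebras}, arXiv:2603.28236.

\end{thebibliography}

\end{document}
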